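\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\be}{\bm{e}}
\newcommand{\bh}{\bm{h}}
\newcommand{\br}{\bm{r}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bze}{\bm{0}}
\newcommand{\bone}{\bm{1}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bSigma}{\bm{\Sigma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator*{\plim}{plim}

\begin{document}

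\begin{center}
\Large
{\bf A min--max proof of the geometric consistency of principal component scores for high-dimensional mixtures}\\[3mm]
\normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Yata and Aoshima showed that, for a sample of fixed size from a $k$-class mixture with well separated means, the first $k-1$ principal component scores converge to explicit values determined by the class as the dimension grows.
We give a short proof of their theorem.
First, we bound a quadratic form above and below, up to constant factors.
Then, a dimension count locates its leading eigenvectors, with no expansion of eigenvalues or of principal directions.
The resulting lemma gives the limits of the true scores when applied to the mixture, and those of the sample scores when applied to the empirical distribution.
One of the original assumptions turns out to be unnecessary.
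\end{abstract}

\section{Introduction}
In high-dimension, low-sample-size (HDLSS) data, such as gene expression data, a plot of the first few principal component (PC) scores often reveals the classes.
The phenomenon can be studied by letting the dimension $d$ grow with the sample size $n$ held fixed.
\citet{Hall:2005} and \citet{Ahn:2007} found that the geometry of the sample becomes rigid in this limit.
\citet{Jung:2009} studied when the sample PC directions are consistent.
\citet{Yata:2010} obtained the limit of the first true PC score for a mixture of two classes.
\citet{Yata:2015} obtained the limits of the true and the sample PC scores for $k$ classes; see also \citet{Yata:2020}.
Their main result is the one for the sample scores, Theorem~3.
The purpose of this paper is to give it a simpler proof.
We keep the numbering of theorems and conditions of the 2015 paper, and all our comparisons refer to that text.

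The difficulty is that the class means are separated on $k-1$ different scales.
Matrices with such a graded structure are well known in numerical analysis.
\citet{Stewart:1984,Stewart:2001} approximated their singular vectors and eigenvectors.
\citet{Barthelme:2021} found limiting eigenvectors of kernel matrices by means of determinantal identities and the Courant--Fischer principle, and \citet{Usevich:2024} treated analytic families of matrices by Schur complements.
The idea that separated scales force eigenvectors towards a Gram--Schmidt basis comes from this literature, and the dimension count we use is the one in the classical proof of the Courant--Fischer theorem.
Our contribution is a form of the argument that absorbs the high-dimensional noise and treats the true and the sample scores at once.
No result of the cited papers is used in the proofs.

Let $\Pi_1,\dots,\Pi_k$ $(k\ge 2)$ be $d$-variate populations, where $\Pi_i$ has mean $\bmu_i$ and covariance matrix $\bSigma_i$ with largest eigenvalue $\lambda_{i1}$.
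A draw $\bx$ from the mixture is obtained by choosing a label $L$ with $P(L=i)=\varepsilon_i>0$ and then sampling from $\Pi_L$.
Let $\bX=(\bx_1,\dots,\bx_n)$ consist of $n\ge k$ independent draws, with unobserved labels $L_1,\dots,L_n$.
Put $n_i=\#\{j: L_j=i\}$ and $\eta_i=n_i/n$.
Statements about the sample are conditional on the labels.
All limits are for $d\to\infty$, with $k$, $n$, the labels and the $\varepsilon_i$ fixed.

Write $\bmu$ and $\bSigma$ for the mean and the covariance matrix of the mixture.
Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $\bSigma$, with orthonormal eigenvectors $\bh_1,\dots,\bh_d$.
When $\lambda_i>0$, the $i$th normalized true PC score of $\bx_j$ is $z_{ij}=\bh_i^T(\bx_j-\bmu)/\lambda_i^{1/2}$.
Put
$$
\bmu_{i,j}=\bmu_i-\bmu_j,\qquad \Delta_i=\|\bmu_{i,i+1}\|^2,\qquad \Delta_{\min}=\min_{i<j}\|\bmu_{i,j}\|^2>0 .
$$
As in \citet{Yata:2015}, signs are chosen so that $\bh_i^T\bmu_{i,i+1}\ge 0$ for $i\le k-1$.
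The weakest assumption on the noise is the following.
\begin{condition}
$\max_i\lambda_{i1}/\Delta_{\min}\to 0$.
\end{condition}

In Section~2, we define the sample scores and state the results for two classes.
In Section~3, we state the results for $k$ classes, including the main theorem, and explain the idea of the proof.
In Section~4, we compare the proof with the original one.
Complete proofs are in the Appendix.

\section{PC scores for two classes}
\subsection{Preliminary}
Let $\bone_n=(1,\dots,1)^T$ and $\bP_n=\bI_n-\bone_n\bone_n^T/n$.
The dual sample covariance matrix is
$$
\bS_D=\frac{\bP_n\bX^T\bX\bP_n}{n-1}=\sum_{i=1}^{n-1}\hat\lambda_i\hat\bu_i\hat\bu_i^T,\qquad \hat\lambda_1\ge\dots\ge\hat\lambda_{n-1}\ge 0,
$$
where the $\hat\bu_i$ are orthonormal and orthogonal to $\bone_n$.
The $i$th normalized sample PC scores are the entries of $\hat\bz_i=(\hat z_{i1},\dots,\hat z_{in})^T=n^{1/2}\hat\bu_i$.
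We retain the original sign convention $\hat\bz_i^T\bz_i\ge 0$, where $\bz_i=(z_{i1},\dots,z_{in})^T$.
The results on the sample use three further conditions, which we state for general $k$.
\begin{condition}
$\max_i\tr(\bSigma_i^2)/\Delta_{\min}^2\to 0$.
\end{condition}
\begin{condition}
$\max_i\var(\|\bx-\bmu_i\|^2\mid L=i)/\Delta_{\min}^2\to 0$.
\end{condition}
\begin{condition}
$\max_{i,j}|\tr(\bSigma_i)-\tr(\bSigma_j)|/\Delta_{\min}\to 0$.
\end{condition}
Since $\lambda_{i1}^2\le\tr(\bSigma_i^2)$, Condition~2 implies Condition~1.

\subsection{Limits of the dual matrix and of the first score when $k=2$}
Let $\br\in\mathbb{R}^n$ have $j$th entry $\eta_2$ if $L_j=1$ and $-\eta_1$ if $L_j=2$.
\begin{theorem}[Yata and Aoshima]
\label{thm1}
Let $k=2$ and suppose that $\Delta_1/\tr(\bSigma)\to c>0$.
Conditions~2 to~4 imply
$$
\plim_{d\to\infty}\frac{(n-1)\bS_D}{\tr(\bSigma)}=c\,\br\br^T+(1-\varepsilon_1\varepsilon_2c)\bP_n .
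$$
\end{theorem}
The sign of the first score recovers the class, whether or not $\Delta_1/\tr(\bSigma)$ converges.
\begin{corollary}[Yata and Aoshima]
\label{cor1}
Let $k=2$ and $n_1,n_2>0$.
Under Conditions~2 to~4, $\hat\bz_1\to\br/(\eta_1\eta_2)^{1/2}$ in probability.
\end{corollary}

\section{PC scores for any number of classes}
\subsection{Limits of the true PC scores}
The next condition separates the scales. It is empty when $k=2$.
\begin{condition}
For $1\le i<j\le k-1$, the angle between $\bmu_{i,i+1}$ and $\bmu_{j,j+1}$ tends to $\pi/2$, and $\Delta_j/\Delta_i\to 0$.
\end{condition}
Let $p=(p_1,\dots,p_k)$ have positive entries with sum one, and put $p_{(i)}=p_1+\dots+p_i$ and $p_{(0)}=0$.
For $i\le k-1$, define a function of the label $m$ by
\begin{equation}
\phi_i^p(m)=\begin{cases}0&(m<i),\\ a_i&(m=i),\\ -b_i&(m>i),\end{cases}
\qquad
\begin{aligned}
a_i&=\sqrt{\frac{1-p_{(i)}}{p_i(1-p_{(i-1)})}},\\
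b_i&=\sqrt{\frac{p_i}{(1-p_{(i)})(1-p_{(i-1)})}}.
\end{aligned}
\label{helmert}
\end{equation}
These are the weighted Helmert contrasts; see \citet{Lancaster:1965}.
They have mean zero and are orthonormal under $p$.
Indeed, $p_ia_i=(1-p_{(i)})b_i$ and $p_ia_i^2+(1-p_{(i)})b_i^2=1$, and for $l<i$ the function $\phi_l^p$ is constant on the support of $\phi_i^p$.
We use them with $p=\varepsilon=(\varepsilon_1,\dots,\varepsilon_k)$ and with $p=\eta=(\eta_1,\dots,\eta_k)$.
\begin{theorem}[Yata and Aoshima]
\label{thm2}
Conditions~1 and~5 imply
$$
\plim_{d\to\infty}z_{ij}=\phi_i^\varepsilon(L_j)\qquad(i=1,\dots,k-1;\ j=1,\dots,n).
$$
\end{theorem}

\subsection{Limits of the sample PC scores}
\citet{Yata:2015} proved the main theorem under Conditions~2 to~5 together with the following one.
\begin{condition}
$\max_{i\le k-2,\;j\le k}\bmu_{i,i+1}^T\bSigma_j\bmu_{i,i+1}/\Delta_{\min}^2\to 0$.
\end{condition}
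We obtain the same conclusion without Condition~6.
\begin{theorem}
\label{thm3}
Let $n_1,\dots,n_k>0$. Conditions~2 to~5 imply
$$
\plim_{d\to\infty}\hat z_{ij}=\phi_i^\eta(L_j)\qquad(i=1,\dots,k-1;\ j=1,\dots,n).
$$
\end{theorem}

The idea is as follows.
The normalized PC scores are the eigenvectors of the quadratic form $f\mapsto\|E(\bx f)\|^2$ on random variables of mean zero.
Apart from a shift and a small error, this form is comparable to $\sum_l\Delta_l\{E(g_lf)\}^2$, where $g_l$ is the indicator of $\{L\le l\}$.
An $f$ orthogonal to $g_1,\dots,g_i$ makes that sum $o(\Delta_i)$.
By the min--max principle, so does an $f$ orthogonal to the first $i$ scores, and such an $f$ must therefore be almost orthogonal to $g_1,\dots,g_i$.
Hence the scores approach the Gram--Schmidt orthonormalization of the centered indicators, which is (\ref{helmert}).

For an example not covered before, take $k=3$ and $\Pi_i=N_d(\bmu_i,\bI_d)$, with $\bmu_{1,2}$ and $\bmu_{2,3}$ orthogonal, $\Delta_1=d^2$ and $\Delta_2=d$.
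Then $\Delta_{\min}=\tr(\bSigma_i)=\tr(\bSigma_i^2)=d$ and the variances in Condition~3 equal $2d$.
Thus Conditions~2 to~5 hold, while the ratio in Condition~6 equals one.

\begin{remark}
The angles in Condition~5 enter the proofs only through (\ref{gram}) below.
Theorems~\ref{thm2} and~\ref{thm3} therefore remain true if, in place of asymptotic orthogonality, the Gram matrix of the unit vectors $\bmu_{i,i+1}/\Delta_i^{1/2}$ has its smallest eigenvalue bounded away from zero.
\end{remark}

\section{Concluding remarks}
The original proof first finds the directions $\bh_i$ and then computes the scores.
A very small component of $\bh_i$ along an earlier, much longer, mean difference contributes to the score at leading order.
Those components must therefore be expanded precisely, one eigenvector after another, and substituted into the scores \citep[Lemmas~A.2 and~A.3]{Yata:2015}.
The result is then carried over to the noiseless sample (their Lemma~A.5) and finally to $\bS_D$ (their Lemma~A.4).
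The last step requires every cross term between signal and noise to be $o_P(\Delta_{\min})$, which is the role of Condition~6.

We work with the scores directly, so these small components never appear.
The inequality (\ref{sandwich}) and a dimension count replace the expansions, and there is no intermediate eigenproblem for the noiseless sample.
Since constant factors in (\ref{sandwich}) do not matter, the cross term can be absorbed into half of the signal.
This is why Condition~6 can be dropped.

\appendix
\section{Appendix}
Let $\bQ$ be the orthogonal projection onto the span of $\bmu_{1,2},\dots,\bmu_{k-1,k}$.
Sums over $l$ are restricted to $1\le l\le k-1$.
Under Condition~5, the Gram matrix of the vectors $\bmu_{l,l+1}/\Delta_l^{1/2}$ tends to $\bI_{k-1}$.
So, for all large $d$ and with $\gamma=2$,
\begin{equation}
\gamma^{-1}\sum_l\Delta_l\alpha_l^2\le\Big\|\sum_l\alpha_l\bmu_{l,l+1}\Big\|^2\le\gamma\sum_l\Delta_l\alpha_l^2
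\qquad\text{for all real }\alpha_l.
\label{gram}
\end{equation}

\subsection{Two lemmas and their proofs}
The first lemma concerns a fixed $d$ and an arbitrary probability space.
The space carries a label $L$ with $P(L=m)=p_m>0$ for $m=1,\dots,k$, and a square-integrable random vector $\bx=\bmu_L+\by$.
We do not require $\by$ to have mean zero.
Write $\ip fg=E(fg)$, and let $\mathcal F$ be the space of square-integrable random variables of mean zero.
The variables $\phi_i=\phi_i^p(L)$ are orthonormal in $\mathcal F$.

\begin{lemma}
\label{lem1}
Assume (\ref{gram}).
Let $f_1,\dots,f_N\in\mathcal F$ $(N\ge k-1)$ be orthonormal and let $\theta_1\ge\dots\ge\theta_N\ge0$ be such that
\begin{equation}
q(f):=\|E(\bx f)\|^2=\sum_{j=1}^N\theta_j\ip{f_j}f^2\qquad\text{for all }f\in\mathcal F.
\label{spectral}
\end{equation}
Suppose that there are numbers $\tau$ and $\rho$ with
\begin{equation}
\big|\,\|E(\by f)\|^2-\tau\big|\le\rho\quad\text{and}\quad\|\bQ E(\by f)\|^2\le\rho\qquad\text{for all unit }f\in\mathcal F.
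\label{noise}
\end{equation}
Then there are signs $\sigma_1,\dots,\sigma_{k-1}\in\{-1,1\}$ such that
$$
\max_{i\le k-1}E\{(f_i-\sigma_i\phi_i)^2\}=O(\kappa),\qquad\text{where}\quad
\kappa=\max_{i\le k-1}\frac{\rho+\sum_{l>i}\Delta_l}{\Delta_i}.
$$
Here and in the proof, the implied constants depend only on $p$ and $\gamma$.
\end{lemma}
\begin{proof}
Let $g_l$ be the indicator of $\{L\le l\}$, with $g_0=0$, so that $\bmu_L=\bmu_k+\sum_lg_l\bmu_{l,l+1}$.
For a unit $f\in\mathcal F$, we have $E(\bx f)=\bs+\be$, where $\bs=\sum_l\ip{g_l}f\bmu_{l,l+1}$ and $\be=E(\by f)$.
The cross term satisfies $2|\bs^T\be|=2|\bs^T\bQ\be|\le\|\bs\|^2/2+2\rho$.
Hence (\ref{gram}) and (\ref{noise}) give
\begin{equation}
\frac1{2\gamma}\sum_l\Delta_l\ip{g_l}f^2-3\rho\ \le\ q(f)-\tau\ \le\ 2\gamma\sum_l\Delta_l\ip{g_l}f^2+3\rho .
\label{sandwich}
\end{equation}

Fix $i\le k-1$, and let $v\in\mathcal F$ be a unit vector orthogonal to $f_1,\dots,f_i$.
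The span of $f_1,\dots,f_i,v$ has dimension $i+1$, so it contains a unit vector $w=\sum_{j\le i}\beta_jf_j+\beta v$ orthogonal to $g_1,\dots,g_i$.
By (\ref{spectral}), $q(v)\le\theta_i$, and so $q(w)=\sum_{j\le i}\beta_j^2\theta_j+\beta^2q(v)\ge q(v)$.
Apply the lower bound in (\ref{sandwich}) to $v$ and the upper bound to $w$.
As $\ip{g_l}w^2\le1$, we get
$$
\frac{\Delta_i}{2\gamma}\ip{g_i}v^2\le2\gamma\sum_{l>i}\Delta_l+6\rho .
$$
Thus $\ip{g_i}v^2=O(\kappa)$.
The same bound holds for $g_{i-1}$, because $v$ is also orthogonal to $f_1,\dots,f_{i-1}$.
Since $\phi_i=(a_i+b_i)g_i-a_ig_{i-1}-b_i$ and $E(v)=0$, it follows that $\ip{\phi_i}v^2=O(\kappa)$.

Taking $v$ along the component of $\phi_i$ orthogonal to $f_1,\dots,f_i$, we obtain
$$
1-\sum_{j\le i}\ip{\phi_i}{f_j}^2=O(\kappa);
$$
if that component vanishes, the left side is zero.
Put $t_j=1-\ip{\phi_j}{f_j}^2$.
For $j<i$, Bessel's inequality gives $\ip{\phi_i}{f_j}^2\le t_j$.
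Therefore $t_i\le t_1+\dots+t_{i-1}+O(\kappa)$ for each $i\le k-1$, and so every $t_i$ is $O(\kappa)$.
With $\sigma_i$ the sign of $\ip{\phi_i}{f_i}$, we have $E\{(f_i-\sigma_i\phi_i)^2\}=2-2|\ip{\phi_i}{f_i}|\le2t_i$.
\end{proof}

Let $\by_j=\bx_j-\bmu_{L_j}$, $\bY=(\by_1,\dots,\by_n)$ and $\bR=\bY^T\bY-\tr(\bSigma_1)\bI_n$, and let $\|\cdot\|_F$ be the Frobenius norm.
The second lemma consists of standard moment bounds.
The one for $\bR$ is also in \citet{Yata:2015}, and projecting the noise onto the signal space is usual for factor models; see, for instance, \citet{Bernstein:2026}.
\begin{lemma}
\label{lem2}
Conditions~2 to~4 imply $\|\bR\|_F+\|\bQ\bY\|_F^2=o_P(\Delta_{\min})$.
\end{lemma}
\begin{proof}
For $j\ne j'$ with $L_j=m$ and $L_{j'}=m'$,
\begin{align*}
E(R_{jj'}^2)&=\tr(\bSigma_m\bSigma_{m'})\le\max_i\tr(\bSigma_i^2)=o(\Delta_{\min}^2),\\
E(R_{jj}^2)&=\var(\|\by_j\|^2)+\{\tr(\bSigma_m)-\tr(\bSigma_1)\}^2=o(\Delta_{\min}^2),\\
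E(\|\bQ\by_j\|^2)&=\tr(\bQ\bSigma_m)\le(k-1)\lambda_{m1}=o(\Delta_{\min}).
\end{align*}
Since $n$ is fixed, Markov's inequality completes the proof.
\end{proof}

\subsection{Proofs of the theorems and the corollary}
\subsubsection{Proofs of Theorem~\ref{thm1} and Corollary~\ref{cor1}}
For $k=2$ we have $\bX\bP_n=\bmu_{1,2}\br^T+\bY\bP_n$ and $\|\bY^T\bmu_{1,2}\|\le\Delta_1^{1/2}\|\bQ\bY\|_F$.
Hence Lemma~\ref{lem2} gives
$$
(n-1)\bS_D=\Delta_1\br\br^T+\tr(\bSigma_1)\bP_n+o_P(\Delta_1).
$$
By Condition~4, $\tr(\bSigma)=\varepsilon_1\varepsilon_2\Delta_1+\sum_i\varepsilon_i\tr(\bSigma_i)=\varepsilon_1\varepsilon_2\Delta_1+\tr(\bSigma_1)+o(\Delta_1)$.
Division by $\tr(\bSigma)$ proves Theorem~\ref{thm1}.
Corollary~\ref{cor1} is the case $k=2$ of Theorem~\ref{thm3}.
Neither result is used below.
\qed

\subsubsection{Proof of Theorem~\ref{thm2}}
Apply Lemma~\ref{lem1} to a draw $(L,\bx)$ from the mixture, so that $p=\varepsilon$.
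Let $N$ be the rank of $\bSigma$.
The range of $\bSigma$ contains $\bx-\bmu$ almost surely, and hence each $\bmu_{l,l+1}$, so $N\ge k-1$ by (\ref{gram}).
With $f_j=\bh_j^T(\bx-\bmu)/\lambda_j^{1/2}$ we have $\bx-\bmu=\sum_{j\le N}\lambda_j^{1/2}f_j\bh_j$, which gives (\ref{spectral}) with $\theta_j=\lambda_j$.
For unit $f\in\mathcal F$ and unit $\bh\in\mathbb{R}^d$, the Cauchy--Schwarz inequality gives
$$
\{\bh^TE(\by f)\}^2\le E\{(\bh^T\by)^2\}\le\max_m\lambda_{m1}.
$$
Thus (\ref{noise}) holds with $\tau=0$ and $\rho=\max_m\lambda_{m1}$, and $\kappa\to0$ by Conditions~1 and~5.

It follows that $f_i-\sigma_i\phi_i\to0$ in mean square.
This remains true conditionally on $L=m$, as $\varepsilon_m>0$ is fixed.
By the sign convention for $\bh_i$,
$$
0\le\bh_i^T\bmu_{i,i+1}/\lambda_i^{1/2}=E(f_i\mid L=i)-E(f_i\mid L=i+1)=\sigma_i(a_i+b_i)+o(1),
$$
so $\sigma_i=1$ for all large $d$.
The theorem follows, because $z_{ij}$ is distributed as $f_i$ given $L=L_j$.
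\qed

\subsubsection{Proof of Theorem~\ref{thm3}}
For each realization of the sample, apply Lemma~\ref{lem1} to $j\mapsto(L_j,\bx_j)$ on $\{1,\dots,n\}$ with the uniform distribution, so that $p=\eta$.
The unit elements of $\mathcal F$ are the vectors $f=n^{1/2}\bu$ with $\|\bu\|=1$ and $\bu^T\bone_n=0$.
For these,
$$
q(f)=\frac{\|\bX\bu\|^2}n=\frac{n-1}n\,\bu^T\bS_D\bu=\sum_{i=1}^{n-1}\frac{(n-1)\hat\lambda_i}n\ip{\hat\bz_i}f^2,
$$
which is (\ref{spectral}) with $f_i=\hat\bz_i$.
The average of $\by f$ is $\bY\bu/n^{1/2}$, so (\ref{noise}) holds with $\tau=\tr(\bSigma_1)/n$ and $\rho=\|\bR\|_F+\|\bQ\bY\|_F^2$.
By Lemma~\ref{lem2} and Condition~5, $\kappa=o_P(1)$.
Hence $\hat z_{ij}=\sigma_i\phi_i^\eta(L_j)+o_P(1)$ for some random signs $\sigma_i$.
By Theorem~\ref{thm2} and the sign convention for $\hat\bz_i$,
$$
0\le\hat\bz_i^T\bz_i/n=\sigma_i\sum_{m=i}^k\eta_m\phi_i^\eta(m)\phi_i^\varepsilon(m)+o_P(1).
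$$
Every term of the sum is a positive constant by (\ref{helmert}).
Therefore $P(\sigma_i=1)\to1$.
\qed

\begin{remark}
The requirement $\hat\bu_i^T\bone_n=0$ in Section~2.1 is automatic when $\hat\lambda_i>0$, and so it does not restrict the theorem.
Indeed, for $i\le k-1$ we have $\ip{g_i}{\hat\bz_i}\to\eta_ia_i>0$ in probability.
As $\tau\ge0$, the lower bound in (\ref{sandwich}) with $f=\hat\bz_i$ shows that $P(\hat\lambda_i>0)\to1$.
\end{remark}

\end{document}
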